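\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\jz}{\langle z\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Central affine curve flow without decay or periodicity]
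{The Central Affine Curve Flow without Decay or Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for Pinkall's flow on plane curves whose central
affine curvature is uniformly locally in $H^{-1}$. We obtain (i) an explicit
necessary and sufficient condition for a global weak solution to exist, and
(ii) uniqueness and continuous dependence. The condition holds for every curve
with bounded curvature and for every closed $H^1$ curve. It holds for all
curvatures that are uniformly locally in $H^s$ when $s>-1$, but not when $s=-1$.
\end{abstract}

\maketitle

\section{Introduction}

A curve $\g$ in $\R^2\setminus\{0\}$ is parametrized by \emph{central affine
arc-length} if $\det(\g,\g_x)=1$. This condition involves only one derivative, so
we work on
$$\cM^1=\{\g\in H^1_\loc(\R,\R^2\setminus\{0\})\mid \det(\g,\g_x)=1\}.$$
If $\g=\rho e^{i\theta}\in\cM^1$, then $\g_{xx}=q\g$ with
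$q=(\rho_x/\rho)_x+(\rho_x/\rho)^2-\rho^{-4}$. The distribution
$q\in H^{-1}_\loc$ is the \emph{central affine curvature}, and it determines $\g$
up to $SL(2,\R)$. Under Pinkall's flow \cite{P}
\begin{equation}\label{cf}
\g_t=\tfrac14q_x\g-\tfrac12q\g_x
\end{equation}
the curvature evolves by the KdV equation $q_t=\frac14(q_{xxx}-6qq_x)$.

Terng and Wu \cite{TW} solved the Cauchy problem for \eqref{cf} for two classes of
smooth curves: those with rapidly decaying curvature, and closed ones. They first
solve the KdV equation and then integrate, at $\la=0$, its Lax pair
\begin{equation}\label{lax}
\psi_{xx}=(q+\la)\psi,\qquad \psi_t=\tfrac14q_x\psi+(\la-\tfrac12q)\psi_x .
\end{equation}

The KdV equation can be solved for much more general data. Kappeler and Topalov
\cite{KT} proved global well-posedness in $H^{-1}(S^1)$, and Killip and Vi\c{s}an
\cite{KV} proved it in $H^{-1}(\R)$. Laurens \cite{L} allowed certain non-decaying
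backgrounds. For data with no structure at infinity, Zhang \cite{Z} used Kotani's
construction \cite{Ko} to obtain global classical solutions for all
$q_0\in W^{5,\infty}$, and Kong, Kotani and Zhang \cite{KKZ} extended this to a
class of smooth unbounded data. Killip, Murphy and Vi\c{s}an \cite{KMV} treated
white noise, and Ouyang \cite{O} proved that their notion of solution has the
uniqueness property in $C_tH^{-1}(\R)$. Chapouto, Killip and Vi\c{s}an \cite{CKV}
proved that bounded solutions are unique. They noted that global existence was
unknown even for a sum of two square waves with incommensurable periods.

In this paper we work with the curve itself, which is two derivatives smoother
than its curvature. Every solution of \eqref{lax} satisfies
\begin{equation}\label{cons}
(|\psi|^2)_t=\Big(\tfrac14(|\psi|^2)_{xx}-\tfrac32|\psi_x|^2
+\tfrac32(\Re\la)|\psi|^2\Big)_x .
\end{equation}
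The curvature does not appear in \eqref{cons}, which makes sense for
$\psi\in L^2_tH^1_\loc$. For smooth $\g$, equation \eqref{cf} is equivalent to
\eqref{cons} with $\la=0$ for all linear functions $\psi=c\cdot\g$. We define weak
solutions by keeping the spectral parameter. Write $L_q=-\p_x^2+q$. Lower bounds
for $L_q$ refer to its quadratic form on $C_c^\infty(\R)$.

\begin{defn}
An \emph{extended curve} over $\g\in\cM^1$ is a map $\G(x,\la)\in\C^2$, real for
real $\la$, such that
$$\G(\cdot,0)=\g,\qquad \G_{xx}=(q+\la)\G,\qquad \det(\G,\G_x)=1,$$
and such that $\la\mapsto\G(\cdot,\la)\in H^1(J)$ is entire of finite order for
each bounded interval $J$.
\end{defn}

For example, the first column of the extended frame of \cite{TW}, normalized by a
constant matrix at the origin, is an extended curve at each time.

\begin{defn}\label{weak}
Let $\g(\cdot,t)\in\cM^1$ be given for $t=0$ and for almost every $t\in[-T,T]$. We
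call $\g$ a \emph{weak solution} of \eqref{cf} on $[-T,T]$ if there are a constant
$\mu$ with $L_{q(t)}\ge-\mu$ and extended curves $\G(t)=\G(\cdot,t,\cdot)$ over
$\g(\cdot,t)$ such that every $\psi=c\cdot\G(\cdot,\cdot,\la)$, with $c\in\C^2$ and
$\la\in\C$, has the following properties.
\begin{enumerate}
\item[(W1)] $e^{-C|x|}\psi\in L^2([-T,T],H^1(\R))$ for some $C=C(\la)$, and
\eqref{cons}, integrated from $0$ to $t$, holds in $\mathcal D'(\R)$ for almost
every $t$.
\item[(W2)] If $\la\notin(-\infty,\mu]$ and $\psi(\cdot,0)\in L^2(\R_\pm)$, then
$\psi\in L^2([-T,T],H^1(\R_\pm))$. If in addition $\psi(\cdot,0)>0$, then $\psi>0$.
\end{enumerate}
A \emph{global} weak solution is a weak solution on every $[-T,T]$.
\end{defn}

The first half of (W2) is a boundary condition at infinity. The second half fixes
the sign of $\g$, which \eqref{cons} does not see. A smooth solution with
$q,q_x,q_{xx}$ bounded is a weak solution, because the $t$-equation for
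$(\psi,\psi_x)$ then has bounded coefficients.

Let $H^s_\ul$ be the space of real distributions whose $H^s$ norms on unit
intervals are uniformly bounded. Fix an even $\chi\in C_c^\infty(\R,[0,1])$ that is
supported in $\frac12\le|\xi|\le4$ and equals $1$ on $[1,2]$. Let $P_N$ be the
Fourier multiplier $\chi(\xi/N)$. Sums over $N$ run over $N=1,2,4,\dots$.

\begin{thm}\label{main} {\rm [Cauchy problem]}
Let $\g_0\in\cM^1$ have curvature $q_0\in H^{-1}_\ul$.
\begin{enumerate}
\item[(i)] The flow \eqref{cf} has a global weak solution $\g$ with initial curve
$\g_0$ if and only if
\begin{equation}\label{star}
\sum_N N^{-4}\int_{-AN^2}^{AN^2}|P_Nq_0|^2\,dx<\infty\qquad\text{for every }A>0.
\end{equation}
\item[(ii)] In that case $\g$ is the only weak solution with initial curve $\g_0$
on any $[-T,T]$, and it is a limit in $L^2_\loc(\R,H^1_\loc)$ of smooth solutions.
\item[(iii)] Suppose moreover that $\g_0^n\in\cM^1$ converge to $\g_0$ in
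$H^1_\loc$, that their curvatures are bounded in $H^{-1}_\ul$, and that for each
$A$ their series \eqref{star} converge uniformly in $n$. Then the corresponding
solutions converge to $\g$ in $L^2_\loc(\R,H^1_\loc)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
There is a unique global weak solution whenever $q_0$ is a finite sum of terms,
each of which lies in $H^s_\ul$ for some $s>-1$, or lies in $H^{-1}(\R)$, or is a
periodic element of $H^{-1}_\loc$. This includes every curve with
$q_0\in L^\infty$ and every closed curve in $\cM^1$, and closed curves stay closed.
On the other hand, there is a smooth curve with $q_0\in H^{-1}_\ul$ that has no
weak solution on any $[-T,T]$.
\end{cor}

The guiding picture is that waves of frequency $N$ travel at speed about $N^2$,
and that a passing wave shifts the parameter $x$ by about the square of its
$H^{-2}$ norm. Condition \eqref{star} says that the total shift is finite.

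By (iii), the curvature of $\g$ is the solution of \cite{KT} or \cite{KV} when
$q_0$ is periodic or lies in $H^{-1}(\R)$. In general the curvature is defined for
almost every $t$, and it satisfies the Green's function form of the KdV equation
used in \cite{KMV} (Remark \ref{green}). We do not claim that $q^2$ is locally
integrable, and we do not study persistence of smoothness. So the classical
regularity in \cite{Z} is not contained in Theorem \ref{main}, and neither are the
unbounded data of \cite{KKZ,KMV}.

The main step is an a priori estimate for the Weyl solutions, obtained from the
Phragm\'en--Lindel\"of principle. Several ingredients are adapted from earlier
work. The use of Weyl functions near the spectrum for non-decaying data follows
\cite{Ko}. Lemma \ref{split} and Proposition \ref{rigid} are modeled on de
Branges' ordering theorem \cite{dB} and on Bennewitz's proof of the
Borg--Marchenko theorem \cite{B}. The conservation law for the reciprocal of the
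diagonal Green's function is the one exploited in \cite{KV}. The weighted energy
estimates are of Kato's type \cite{Ka}, and Proposition \ref{equi} is a div--curl
argument in the sense of \cite{T}.

Section \ref{s2} collects the spectral theory of a single curve, and Section
\ref{s3} proves the a priori estimate. We construct solutions in Section \ref{s4}
and prove uniqueness and continuous dependence in Section \ref{s5}. The last
section shows that \eqref{star} is necessary and proves Corollary \ref{cor}.

\section{Weyl solutions and extended curves}\label{s2}

In this section we
\begin{enumerate}
\item normalize the problem and review the Weyl solutions,
\item express the terms of \eqref{star} through transfer matrices,
\item show that the growth of its Weyl solutions determines an extended curve.
\end{enumerate}

\medskip
By \cite{KPST}, a real $q\in H^{-1}_\loc$ has $L_q\ge0$ if and only if $q=m_x+m^2$
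for a real $m\in L^2_\loc$. If also $q\in H^{-1}_\ul$, then testing against the
square of a cutoff bounds $m$ in $L^2_\ul$. For every $q\in H^{-1}_\ul$ we have
$L_q\ge-\mu$, with $\mu$ depending only on the norm of $q$. We write
$\psi^{[1]}=\psi_x-m\psi$.

Let $c(\la)\in SL(2,\C)$ be entire of finite order and real on $\R$. The
substitution
\begin{equation}\label{gal}
\G(x,t,\la)\longmapsto c(\la)\,\G(x-\tfrac32\mu t,\,t,\,\la+\mu)
\end{equation}
takes weak solutions to weak solutions and adds $\mu$ to $q_0$. So it suffices to
study \emph{normalized} weak solutions. For these, $\mu=0$,
$q_0=(m_0)_x+m_0^2$ with $m_0\in L^2_\ul$, and $\G(0)$ is the extended curve $\G_0$
with $(\G_0,\G_0^{[1]})=I$ at $x=0$. Adding a constant to $q_0$ does not affect
\eqref{star}.

\medskip
Let $m\in L^2_\loc$ be real and $q=m_x+m^2$. Throughout the paper
$$\la=z^2,\qquad \ka=\Re z,\qquad \jz=1+|z|,$$
and $\ka>0$ unless stated otherwise. Put $p=\frac12(\psi+\psi^{[1]}/z)$ and
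$r=\frac12(\psi-\psi^{[1]}/z)$. Then $\psi=p+r$, and $\psi_{xx}=(q+\la)\psi$ becomes
$$p_x=zp+mr,\qquad r_x=-zr+mp.$$
Hence $\Delta=|p|^2-|r|^2$ satisfies $\Delta_x=2\ka(|p|^2+|r|^2)$. The identity
$(\bar\psi\psi^{[1]})_x=|\psi^{[1]}|^2+\la|\psi|^2$ gives, for all $\la\in\C$,
\begin{equation}\label{cacc}
\|\psi^{[1]}\|_{L^2(x,x+1)}\le C\jz\,\|\psi\|_{L^2(x-1,x+2)}
\end{equation}
with an absolute constant $C$. So two solutions in $L^2(\R_-)$ have integrable,
hence zero, Wronskian, and $L_q$ is in the limit point case. For Weyl theory with
such potentials see \cite{EGNT}.

Let $\psi_+$ be the solution in $L^2(\R_-)$. From now on $p,r,\Delta$ refer to
$\psi_+$. We have
\begin{equation}\label{delta}
\Delta(x)=2\ka\int_{-\infty}^x(|p|^2+|r|^2)>0,\qquad \Delta_x\ge2\ka\Delta .
\end{equation}
We normalize by $p(0)=1$. The function $S=r/p$ is holomorphic in $z$, has $|S|<1$,
and satisfies
\begin{equation}\label{ric}
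S_x=-2zS+m(1-S^2),\qquad p_x=(z+mS)p .
\end{equation}
Integrating \eqref{ric} over $[x-1,x]$ and using \eqref{delta}, we get
\begin{equation}\label{S}
\begin{aligned}
|S(x)|&\le e^{-2\ka}+\ka^{-1/2}\|m\|_{L^2(x-1,x)},\\
1-|S(x)|^2&\ge(1-e^{-2\ka})\exp(-2\|m\|_{L^1(x-1,x)}).
\end{aligned}
\end{equation}
The reflection $x\mapsto-x$, $m\mapsto-m(-\cdot)$ defines $\psi_-\in L^2(\R_+)$ and
a function $S_-$ with the reflected properties. The Wronskian
$W=\psi_+^{[1]}\psi_--\psi_+\psi_-^{[1]}$ and the diagonal Green's function
$g=\psi_+\psi_-/W$ are given by
\begin{equation}\label{Wg}
W=2z\big(1-S(0)S_-(0)\big),\qquad 2zg=\frac{(1+S)(1+S_-)}{1-SS_-}.
\end{equation}
If $m\in L^2_\ul$, these formulas imply
\begin{equation}\label{ul}
\begin{gathered}
C_\ka^{-1}\le|zg|\le C_\ka,\qquad |\psi_\pm(x)|\le Ce^{\pm\ka x+C|x|},\\
|\psi_+(y)|\le C_\ka e^{-\ka(x-y)}|\psi_+(x)|\quad\text{for }y\le x .
\end{gathered}
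\end{equation}
The constants depend on $\|m\|_{L^2_\ul}$, and $C_\ka$ always denotes a constant
that stays bounded for $\ka\ge1$. The Cauchy data
$c_\pm(z)=(\psi_\pm,\psi^{[1]}_\pm)(0)$ depend continuously on $m\in L^2_\loc$.
Indeed, by \eqref{delta} and Fatou's lemma, a limit of normalized Weyl solutions is
the normalized Weyl solution.

\medskip
For $J=[y,x]$ let $m_J=1_Jm$, and let $a_J(z)$ be the quantity
$e^{-z|J|}p(x)/p(y)$ computed for $m_J$ in place of $m$. By \eqref{ric},
\begin{equation}\label{loga}
\log a_J(z)=\iint_{s'<s}e^{-2z(s-s')}m_J(s)m_J(s')\big(1-S_J(s')^2\big)\,ds'\,ds,
\end{equation}
where $S_J$ is the function $S$ of $m_J$. Since $S_J(y)=0$, formulas \eqref{delta}
and \eqref{ric} give $0\le\log|a_J|\le\|m_J\|_{L^1}$. So $\log|a_J|$ is the Poisson
integral of its boundary values, which are even in $k=\Im z$. Letting
$z\to+\infty$ in \eqref{loga} gives the Plancherel inequality
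\begin{equation}\label{planch}
\int_\R\log|a_J(ik)|\,dk\le\frac\pi2\int_Jm^2 .
\end{equation}
A nonzero solution whose first Dirac component vanishes at $x$ has $\Delta<0$ on
$J$. By linearity, the Weyl solution of $m$ itself therefore satisfies
\begin{equation}\label{transfer}
p(x)=e^{z|J|}a_J(z)\big(1-\tilde SS(y)\big)p(y)\quad\text{for some }\tilde S
\text{ with }|\tilde S|<1 .
\end{equation}

Set $\tilde\chi(k)=\frac8\pi k^2\chi(2k)^2$. This function is supported in
$\frac14\le|k|\le2$ and is bounded below on $\frac12\le|k|\le1$.

\begin{lem}\label{lin}
Let $m\in L^2_\ul$, $|J|\ge1$ and $N\ge1$. For $f=m_x$, and also for $f=m_x+m^2$,
$$\Big|N^{-2}\int_J|P_Nf|^2dx-\int_\R\tilde\chi(k/N)\log|a_J(ik)|\,dk\Big|
\le C\big(|J|N^{-1/3}+|J|^{1/2}\big),$$
where $C$ depends only on $\|m\|_{L^2_\ul}$.
\end{lem}

\begin{proof}
Let $F(k)=\log|a_J(ik)|-\frac12|\widehat{m_J}(2k)|^2$, where
$\widehat{m_J}(\xi)=\int e^{-i\xi x}m_J\,dx$. Then $\|F\|_{L^1}\le C|J|$ by
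\eqref{planch}. In \eqref{loga}, the real part of the term without $S_J$ is the
Poisson integral of $\frac12|\widehat{m_J}(2k)|^2$. For $\ka\ge1$ the other term is
at most $C|J|\ka^{-2}$, by \eqref{S} and Young's inequality. So the Poisson
integral of $F$ is at most $C|J|\ka^{-2}$. Convolution with the Poisson kernel of
width $\ka$ changes $\tilde\chi(k/N)$ by $O(\ka/N)$, uniformly in $k$. Hence
$$\Big|\int\tilde\chi(k/N)F(k)\,dk\Big|\le C|J|(N\ka^{-2}+\ka/N),$$
and we take $\ka=N^{2/3}$.

Let $\tilde P_N=N^{-1}P_N\p_x$. Then
$\frac12\int\tilde\chi(k/N)|\widehat{m_J}(2k)|^2dk=\|\tilde P_Nm_J\|_{L^2}^2$. The
kernel of $\tilde P_N$ is $N\phi(Nx)$ for a Schwartz function $\phi$. So
$\tilde P_N$ is bounded on $L^2_\ul$, and
\begin{equation}\label{comm}
\|\tilde P_N(1_Jm)-1_J\tilde P_Nm\|_{L^2(\R)}\le C .
\end{equation}
This proves the lemma for $f=m_x$. Finally $m^2$ is uniformly locally integrable,
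so $\|N^{-1}P_N(m^2)\|_{L^2_\ul}\le CN^{-1/2}$.
\end{proof}

\medskip
Fix $m_0\in L^2_\ul$, with its extended curve $\G_0$ and Cauchy data $c_\pm(z)$. An
extended curve $\G$ with curvature $q$ is called \emph{isospectral} to $\G_0$ if
$L_q\ge0$ and if the functions
$$\psi_\pm(x,z)=c_\pm(z)\cdot\G(x,z^2)$$
lie in $L^2(\R_\mp)$ for $\ka>0$ and are positive for $z>0$. They are then
multiples of the Weyl solutions of $L_q$, and their Wronskian is the $W$ of $\G_0$.
For a finite real measure $\nu$ of compact support put
$\psi_\pm(\nu,z)=\int\psi_\pm\,d\nu$. Such a $\nu$ is a bounded functional on the
form domain of $L_q$. So there is a measure $\sigma_\nu\ge0$ with
\begin{equation}\label{spec}
\langle\nu,(L_q+\la)^{-1}\nu\rangle=\int_{[0,\infty)}\frac{d\sigma_\nu(s)}{s+\la}.
\end{equation}
Let $\|\nu\|_\G^2$ be the value of \eqref{spec} at $\la=1$. Then
$\|f\,dx\|_\G\le\|f\|_{L^2}$ and $\|\delta_x\|_\G^2=g(x,1)$. Also
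$\|\delta_x-\delta_{x'}\|_\G\to0$ as $x'\to x$, because the Green's function is
continuous.

\begin{lem}\label{split}
Let $\G^1,\G^2$ be isospectral to $\G_0$, and let $\nu_1,\nu_2$ be as above. Then
$$\frac{\psi^1_+(\nu_1,z)\,\psi^2_-(\nu_2,z)}{W(z)}
=B(\la)+\int_{[0,\infty)}\frac{d\sigma(s)}{s+\la},\qquad
\int\frac{d|\sigma|(s)}{1+s}\le\|\nu_1\|_{\G^1}\|\nu_2\|_{\G^2},$$
where $B$ is entire of finite order. The real measure $\sigma$ is bilinear in
$(\nu_1,\nu_2)$, and it is unchanged when the indices $1$ and $2$ are exchanged.
\end{lem}

\begin{proof}
The matrix $M(\la)=(c_+c_-^t+c_-c_+^t)/(2W)$ is the Weyl matrix of $L_{q_0}$, and
$c_+c_-^t/W-M$ is a constant skew matrix. By the Herglotz representation of $M$
there is a measure $\Sigma$ on $[0,\infty)$, with values in real positive
semidefinite matrices, such that $M(\la)-\int_{[0,R)}(s+\la)^{-1}d\Sigma$ is
holomorphic in $|\la|<R$ for every $R$. Put
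$$X_j(\la)=\int\G^j(x,\la)\,d\nu_j(x),\qquad
d\sigma_{jk}(s)=X_j(-s)^t\,d\Sigma(s)\,X_k(-s).$$
Since the $X_j$ are entire, $X_j^tMX_k-\int_{[0,R)}(s+\la)^{-1}d\sigma_{jk}$ is
also holomorphic in $|\la|<R$.

For $x\le x'$, the Green's function $\psi^j_+(x)\psi^j_-(x')/W$ differs from
$\G^j(x)^tM\G^j(x')$ by the entire function $-\frac12\det(\G^j(x),\G^j(x'))$. By
Stieltjes inversion, $\sigma_{jj}$ is the measure $\sigma_{\nu_j}$ of \eqref{spec}.
Take $\sigma=\sigma_{12}$. The bound on $\sigma$ is the Cauchy--Schwarz inequality
for $\Sigma$, and the formula in the lemma then defines an entire function $B$.

By \eqref{S} and \eqref{Wg} we have
$\log|B(\la)|\le C\jz^C+C\log^+|\Im\la|^{-1}$. The sub-mean value inequality on
unit discs shows that $B$ has finite order.
\end{proof}

\begin{defn}
Let $t\in\R$. A \emph{$t$-transform} of $\G_0$ is an isospectral extended curve
such that, for each $x$,
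$$|\psi_\pm(x,z)|\le\big|e^{\pm(zx+z^3t)}\big|\,e^{o(|z|)}$$
as $z\to\infty$ along each ray in the half-plane $\ka>0$.
\end{defn}

\begin{prop}\label{rigid}
For each $t$ there is at most one $t$-transform of $\G_0$.
\end{prop}

\begin{proof}
Let $\G^1,\G^2$ be two of them. Apply Lemma \ref{split} with $\nu_1=\delta_x$ and
$\nu_2=\delta_{x'}$, where $x<x'$. The left side and the integral both tend to $0$
along every ray $\arg\la\ne\pi$. Since $B$ has finite order, the
Phragm\'en--Lindel\"of principle in narrow sectors gives $B=0$. Let $x'\downarrow x$.
Then $\psi^1_+(x)\psi^2_-(x)/W=\int(s+\la)^{-1}d\sigma$, where $\sigma$ now belongs
to $\nu_1=\nu_2=\delta_x$. The symmetry of $\sigma$ gives
$\psi_+^1/\psi^1_-=\psi^2_+/\psi^2_-$. Differentiating in $x$, we get
$W/(\psi_-^1)^2=W/(\psi^2_-)^2$. So $\psi^1_\pm=\psi^2_\pm$ for $z>0$, and
$\G^1=\G^2$.
\end{proof}

\section{A priori estimates}\label{s3}

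We now estimate smooth solutions in terms of \eqref{star}. Call a family
$\cF\subset L^2_\ul$ \emph{tight} if it is bounded and if, for each $A$, the series
\eqref{star} for $q_0=(m_0)_x+m_0^2$ converges uniformly in $m_0\in\cF$. By Lemma
\ref{lin} we may use $(m_0)_x$ in place of $q_0$ here. So tightness is preserved by
reflection and by $m_0\mapsto-m_0$.

Fix a tight family $\cF\subset C_c^\infty(\R)$ and $T\ge1$. In this section
constants may depend on $\cF$ and $T$. For $m_0\in\cF$ the equation
$m_t=\frac14m_{xxx}-\frac32m^2m_x$ has a global Schwartz solution \cite{Ka}, and
$q=m_x+m^2$ solves the KdV equation. Let $\G(x,t,\la)$ be the solution of
\eqref{lax} with $\G(0)=\G_0$. Each $\G(t)$ is isospectral to $\G_0$, and we write
$\psi_\pm(x,t,z)=c_\pm(z)\cdot\G(x,t,z^2)$.

\begin{thm}\label{apriori} {\rm [Growth of the Weyl solutions]}
There is a function $\omega(x,N)\le C\log(2+|x|)$, defined for $N\ge1$ and tending
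to $0$ as $N\to\infty$ locally uniformly in $x$, with the following property. If
$m_0\in\cF$, $|t|\le T$, and $\nu$ is supported in $\{y\mid\pm(y-x)\le0\}$, then
\begin{equation}\label{ap}
|\psi_\pm(\nu,t,z)|\le C_\ka\|\nu\|_{\G(t)}\,\big|e^{\pm z^3t}\psi_\pm(x,0,z)\big|\,
\exp\big(\omega(x,\jz)\jz^2/\ka\big).
\end{equation}
\end{thm}

\begin{proof}
By the symmetry $(x,t)\mapsto(-x,-t)$ it suffices to treat $\psi_-$. Let
$\|\nu\|_{\G(t)}=1$, and put
$$\Psi(z)=z\,e^{z^3t}\,\psi_-(\nu,t,z)\,\psi_+(x,0,z)/W(z).$$
This function is bounded on $\ka>0$, with a bound that depends on $m_0$ and $\nu$.
Indeed, the limit of $e^{\mp(zy+z^3t)}\psi_\pm(y,t,z)$ as $y\to\mp\infty$ does not
depend on $t$, so these functions are bounded by \eqref{ric}. Moreover
\eqref{delta} and \eqref{ric} give $1-|S|^2\ge\exp(-2\|m_0\|_{L^1})$ at $t=0$, so
$z/W$ is bounded. Set
$$H(k)=\log^+|\Psi(ik)|,\qquad \alpha(N)=\int_\R\frac{H(k)}{N^2+k^2}\,dk<\infty .$$
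Since $\log|\Psi|$ is at most the Poisson integral of $H$, we have
\begin{equation}\label{pois}
\log|\Psi(z)|\le\alpha(N)(N^2+|z|^2)/\ka\qquad\text{for every }N\ge1 .
\end{equation}
Also $\psi_-(\nu,t,z)=e^{-z^3t}\psi_-(x,0,z)\Psi(z)/(zg(x,0,z))$. So by \eqref{ul}
it suffices to show that $\alpha(N)$ obeys the bounds claimed for $\omega$,
uniformly in $m_0,t,\nu$.

\smallskip
\emph{Step 1: comparison with a distant point.} Let $N_0$ be a large power of $2$,
to be chosen later, and let $\alpha=\alpha(N_0)$. For dyadic $N\ge N_0$ put
$$\beta=T+\alpha/N,\qquad y=x-15\beta N^2,\qquad J_N=[y,x],$$
\begin{equation}\label{b}
b(z)=\frac{\psi_-(\nu,t,z)\psi_+(y,0,z)}{W(z)}
=\frac{e^{-z^3t}\Psi(z)}{z}\cdot\frac{\psi_+(y,0,z)}{\psi_+(x,0,z)} .
\end{equation}
Apply Lemma \ref{split} to $\G_0$ and $\G(t)$, and split $\sigma$ into its positive
and negative parts $\sigma_1,\sigma_2$. This gives
\begin{equation}\label{bB}
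zb(z)=zB(z^2)+R_1(z)-R_2(z),\qquad R_j(z)=\int\frac{z\,d\sigma_j(s)}{s+z^2}.
\end{equation}
Here $\Re R_j\ge0$. Since $\|\delta_y\|_{\G_0}\le C$, we have $|R_j|\le C\jz^2/\ka$.

Let $z=\sqrt N+ik$. Then \eqref{pois} with $N_0$ in place of $N$, together with
\eqref{ul}, gives
\begin{align*}
\log|b(z)|&\le C+\sqrt N\Big(T(N+3k^2)+\frac\alpha N(N_0^2+N+k^2)-15\beta N^2\Big)\\
&\le C+3\beta\sqrt N\,(k^2-4N^2).
\end{align*}
The function $B(z^2)$ is even. So on both lines $\Re z=\pm\sqrt N$ we have
$$\log^+|B(z^2)|\le C\log(N+|k|)+3\beta\sqrt N\,(k^2-4N^2)_+ .$$
Since $B$ has finite order, $\log^+|B(z^2)|$ is bounded in the strip between these
lines by its integral against harmonic measure. Seen from $ik_0$, that measure has
density at most $CN^{-1/2}e^{-|k-k_0|/\sqrt N}$. Therefore
\begin{equation}\label{Bsmall}
\log^+|B(-k_0^2)|\le C(\log N+\beta)\qquad\text{for }|k_0|\le N .
\end{equation}

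\smallskip
\emph{Step 2: the boundary values.} Let $R_0=1/(1+S(y))$, taken at $t=0$. Then
$\Re R_0\ge0$. By \eqref{transfer}, on the imaginary axis
$|\psi_+(x,0)/\psi_+(y,0)|\le4|a_{J_N}R_0|$. Combining this with \eqref{b},
\eqref{bB} and \eqref{Bsmall}, we get for almost every $k\in[-N,N]$
$$H(k)\le\log|a_{J_N}(ik)|+C(\log N+\beta)+\sum_{j=0}^2\log|1+R_j(ik)| .$$
Each $\log|1+R_j|$ is a non-negative harmonic function, and its value at $z=N$ is
at most $C\log N$. So its integral over $|k|\le N$ is at most $CN\log N$. Hence,
for measurable $E\subset[-N,N]$,
\begin{equation}\label{HE}
N^{-2}\int_EH\le N^{-2}\int_E\log|a_{J_N}(ik)|\,dk+C\,\frac{\log N+\beta}N .
\end{equation}

\smallskip
\emph{Step 3: summation.} Let $E_{N_0}=[-N_0,N_0]$, and let
$E_N=\{N/2<|k|\le N\}$ for $N>N_0$. Then
$\alpha\le4\sum_{N\ge N_0}N^{-2}\int_{E_N}H$.

Call $N$ exceptional if $N=N_0$, or $N\le\alpha$, or $N^2\le|x|$. There are at most
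$C\log(2+\alpha+|x|)$ exceptional $N$. For each of them the first term on the right
of \eqref{HE} is at most $C\beta=C(T+\alpha/N)$, by \eqref{planch}. For the other
$N$ we have $J_N\subset[-AN^2,AN^2]$ with $A=15T+16$, and Lemma \ref{lin} gives
\begin{equation}\label{tail}
N^{-2}\int_{E_N}H\le CN^{-4}\int_{-AN^2}^{AN^2}|P_Nq_0|^2\,dx+CN^{-1/3}.
\end{equation}
Summing over $N$ yields $\alpha\le C\log(2+\alpha+|x|)+C\alpha/N_0$, with $C$
independent of $N_0$. Choose $N_0\ge2C$. Then $\alpha\le C\log(2+|x|)$, and the same
bound holds for every $\alpha(N)$, because $\alpha(N)\le N_0^2\alpha$.

For $x$ in a bounded set, the exceptional $N$ are now uniformly bounded. So
\eqref{tail} and tightness show that $\int_{|k|>K}H(k)k^{-2}dk\to0$ uniformly as
$K\to\infty$. Since
$$\alpha(N)\le N^{-2}(N_0^2+K^2)\alpha+\int_{|k|>K}H(k)k^{-2}\,dk,$$
we conclude that $\alpha(N)\to0$ uniformly.
\end{proof}

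\begin{cor}\label{energy}
Let $m_0\in\cF$. For each $z$ with $\ka>0$, the norms of $\psi_\pm$ in
$L^\infty([-T,T],L^2(\R_\mp))$ and in $L^2([-T,T],H^1(\R_\mp))$ are bounded
independently of $m_0$. Moreover, for all $z\in\C$,
\begin{equation}\label{en}
\sup_{|t|\le T}\|\G(\cdot,t,z^2)\|_{L^2(x,x+1)}
+\|\G_x(\cdot,\cdot,z^2)\|_{L^2([x,x+1]\times[-T,T])}\le e^{C(1+|x|)\jz^3}.
\end{equation}
\end{cor}

\begin{proof}
By duality, \eqref{ap} bounds $\sup_t\|\psi_+\|_{L^2(-\infty,x)}$. By \eqref{ul}
and $\omega\le C\log(2+|x|)$, this bound decays exponentially as $x\to-\infty$. Test
\eqref{cons} against a non-increasing cutoff that is constant near $-\infty$,
vanishes beyond $x+2$, and has slope $-1$ on $[x,x+1]$. This gives
$$\int_{-T}^T\int_x^{x+1}|(\psi_+)_x|^2\le C\jz^2\sup_t\|\psi_+\|^2_{L^2(-\infty,x+2)}.$$
The same argument applies to $\psi_-$, and the first assertion follows.

For $\ka\ge1$ the components of $\G$ are combinations of $\psi_+$ and $\psi_-$ with
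bounded coefficients, by \eqref{S} and \eqref{Wg}. So \eqref{en} holds for
$|\Re z|\ge1$. For each $m_0$, the functions $\G$ and $\G_x$ have finite order in
$z$, locally uniformly in $(x,t)$. So \eqref{en} extends to the strip $|\Re z|\le1$
by harmonic measure, as in Step 1.
\end{proof}

For real $z=N\ge1$ define $h>0$, $l$ and $\vt$ by
$$\frac{(\psi_\pm)_x}{\psi_\pm}=l\pm h,\qquad
\vt=\frac1{2N}\log\frac{\psi_+}{\psi_-}-x-N^2t .$$
Thus $h=1/(2g)$. Since $\pm\psi_\pm^{[1]}>0$, and since $l\pm h$ solve the Riccati
equation, we have
\begin{equation}\label{hl}
|l-m|\le h,\qquad h_x=-2lh,\qquad q+N^2=l_x+l^2+h^2 .
\end{equation}
Equations \eqref{lax} and \eqref{hl} give
\begin{equation}\label{theta}
\vt_x=\frac hN-1,\qquad
\vt_t=\Big(N^2-\frac q2\Big)\frac hN-N^2=\frac14\vt_{xxx}-D_N,
\end{equation}
where
$$D_N=\frac{(h-N)^2(h+2N)+3hl^2}{2N}\ge0 .$$

\begin{cor}\label{flux}
Let $\Omega\subset\R^2$ be compact. As $N\to\infty$, both $\sup_\Omega|\vt|$ and
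$\iint_\Omega D_N$ tend to $0$, uniformly in $m_0\in\cF$. For fixed $N$, the
integrals $\int_x^{x+1}\psi_\pm(y,t,N)^2dy$ have a positive lower bound that is
uniform in $(x,t)\in\Omega$ and $m_0\in\cF$.
\end{cor}

\begin{proof}
We may enlarge $T$ as needed. Take $\nu=\delta_x$ in \eqref{ap}. On $\Omega$ this
gives
$$\psi_\pm\le C\,g(x,t,1)^{1/2}e^{\pm(Nx+N^3t)+o(N)}.$$
By \eqref{spec} we have $g(x,t,N)\ge N^{-2}g(x,t,1)$, so
$\psi_+\psi_-=Wg\ge C^{-1}N^{-1}g(x,t,1)$. Dividing, we get $|\vt|=o(1)$ on
$\Omega$, and $|\vt|\le C$ for fixed $N$. Testing the last equation of
\eqref{theta} against a cutoff gives $\iint_\Omega D_N=o(1)$. Finally, on a unit
interval,
$$1\le\int h\cdot\int h^{-1}\le 2W^{-1}\|\psi_+\|_{L^2}\|\psi_-\|_{L^2}\int h .$$
Here $\int h$ is bounded by \eqref{theta}, and the two norms are bounded above by
\eqref{en}. So each norm is bounded below.
\end{proof}

\section{Existence of global solutions}\label{s4}

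To pass to the limit in \eqref{cons} we have to exclude concentration of
$|\G_x|^2$. We do this first, and then identify the limit with the help of
Proposition \ref{rigid}.

\begin{prop}\label{equi}
Let $\cF\subset C_c^\infty(\R)$ be tight and let $\la\in\C$. Then the functions
$|\G|^2+|\G_x|^2$, for $m_0\in\cF$, are uniformly integrable on compact subsets of
$\R^2$.
\end{prop}

\begin{proof}
The function $\exp\int_{-\infty}^xm$ solves \eqref{lax} with $\la=0$. So the first
component of $\G(\cdot,\cdot,0)$ is a positive multiple of it. We denote this
component by $1/v$. Then $v_x=-mv$, and $v$ is the corresponding component for
$-m_0$. By \eqref{en}, both $v$ and $1/v$ are locally bounded in
$L^\infty_tL^2_x\cap L^2_tH^1_x$. They are therefore locally bounded in
$L^6_{x,t}$, since
\begin{equation}\label{GN}
\|v\|^6_{L^6(J)}\le C_J\|v\|_{L^2(J)}^4\|v\|^2_{H^1(J)} .
\end{equation}
In particular $vv_x$ is locally bounded in $L^{3/2}$.

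By \eqref{cons} we have $(v^2)_t=j_x$, where
$j=\frac14(v^2)_{xx}-\frac32v_x^2=-\frac12qv^2$. Using \eqref{theta} and then
\eqref{hl}, we compute
\begin{equation}\label{dc}
2(j\vt)_x-2(v^2\vt)_t=v^2\big(q-2N(h-N)\big)=(v^2l)_x+v^2Q,
\end{equation}
where $Q=2ml+l^2+(h-N)^2$. Let $0\le\phi\in C_c^\infty(\R^2)$. Then \eqref{dc} gives
$$\iint\phi v^2Q=\iint\Big(\phi_xv^2l+2\phi_t\vt v^2+3\phi_x\vt v_x^2
+(\phi_x\vt)_x\,vv_x\Big).$$

We claim that the right side tends to $0$ as $N\to\infty$, uniformly in $m_0$. All
sets below are intersected with the support of $\phi$. By Corollary \ref{flux},
$\vt\to0$ uniformly. Also $\vt_x\to0$ in $L^3$, because $|\vt_x|^3\le2N^{-2}D_N$.
This disposes of the last three terms. Where $h\ge N/2$ we have
$l^2\le\frac43D_N$. On the set $E=\{h<N/2\}$ we have $D_N\ge N^2/4$, so
$|E|=o(N^{-2})$. Moreover $v^2|l|\le|vv_x|+Nv^2$ on $E$, by \eqref{hl}. H\"older's
inequality now gives
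\begin{equation}\label{vl}
\iint v^2|l|\le C\Big(\iint D_N\Big)^{1/2}+C|E|^{1/3}+CN|E|^{2/3}=o(1),
\end{equation}
and the claim follows.

Clearly $Q\ge-m^2$ and $Q\ge-2|ml|$. For a third bound, write $l=m+d$. Then
$|d|\le h$, so $(h-N)^2\ge\frac12d^2-N^2$ and
$$Q\ge3m^2+4md+\tfrac32d^2-N^2\ge\tfrac13m^2-N^2 .$$
Thus $Q\ge\frac29m^2$ where $|m|>3N$. Put $\tau(K)=\iint_{|m|>K}\phi\,v^2m^2$. Fix
$K$, and use these three bounds on the sets $\{K<|m|\le3N\}$, $\{|m|\le K\}$ and
$\{|m|>3N\}$ respectively. With \eqref{vl}, we get
$$\tfrac29\tau(3N)\le\tau(K)-\tau(3N)+o(1)\qquad\text{as }N\to\infty .$$
So the finite number $\tau_\infty=\lim_{K\to\infty}\sup_{\cF}\tau(K)$ satisfies
$\frac{11}9\tau_\infty\le\tau_\infty$, and hence $\tau_\infty=0$. Where $|m|\le K$
we have $v_x^2\le K^2v^2$, which is bounded in $L^3$. Therefore $v_x^2$ is locally
uniformly integrable. Replacing $\cF$ by $-\cF$, we see that $((1/v)_x)^2$ is
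locally uniformly integrable as well.

Finally put $f_1=v\G$ and $f_2=\G^{[1]}/v$. Then $(f_1)_x=v^2f_2$ and
$(f_2)_x=\la v^{-2}f_1$. The functions $f_1,f_2,v^2,v^{-2}$ are locally bounded in
$L^\infty_tL^1_x$, by \eqref{en} and \eqref{cacc}. Gronwall's inequality shows that
$f_1$ and $f_2$ are locally bounded. Since $\G=f_1/v$ and
$\G_x=(1/v)_xf_1+vf_2$, the proposition follows.
\end{proof}

\begin{thm}\label{exist} {\rm [Existence]}
Let $m_0^n\in C_c^\infty(\R)$ be a tight sequence that converges to $m_0$ in
$L^2_\loc$, and let $\G_n$ be the corresponding smooth solutions. Then the
$t$-transform $\G(t)$ of $\G_0$ exists for almost every $t$, and $\G$ defines a
normalized global weak solution. For each $\la$ we have $\G_n\to\G$ in
$L^2_\loc(\R,H^1_\loc)$.
\end{thm}

\begin{proof}
By Corollary \ref{flux} there are $N_j\ge1$ such that
$\iint_{[-j,j]^2}D_{N_j}\le4^{-j}$ for every $n$. Fix $T$, and for the $n$-th
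solution put
$$\cE_n(t)=\sum_{j\ge T}2^j\int_{-j}^jD_{N_j}(x,t)\,dx .$$
Then $\int_{-T}^T\cE_n\,dt\le1$.

Fix $t$, and suppose that $\cE_n(t)\le K$ along a subsequence. We claim that a
further subsequence of $\G_n(t)$ converges in $H^1_\loc$, locally uniformly in
$\la$, to a $t$-transform of $\G_0$.

Let $N=N_j$ and $w=(h/N)^{1/2}$. By \eqref{hl}, $D_N\ge(w-1)^2+w_x^2$. So for large
$j$ we have $N/2\le h\le2N$ on $[-j,j]$, and therefore
$$\|l+h-N\|^2_{L^2(-j,j)}\le CK2^{-j}.$$
The function $f=l+h-m$ satisfies $0\le f\le2h$ and $f_x=N^2-f^2-2mf$. Hence, for
fixed $j$, the functions $m=(l+h-N)+(N-f)$ are bounded in $L^2(-j,j)$, and the
functions $f$ are bounded in $H^1(-j,j)$. So $m^n(t)$ stays within
$(CK2^{-j})^{1/2}$ of a compact subset of $L^2(-j,j)$. As $j$ is arbitrary, a
subsequence of $m^n(t)$ converges in $L^2_\loc$.

By \eqref{en} and \eqref{cacc}, the Cauchy data of $\G_n(t)$ at $x=0$ are at most
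$e^{C\jz^3}$ along this subsequence. Montel's theorem gives a further subsequence
that converges to an extended curve. Since $c^n_\pm\to c_\pm$, the limit is
isospectral to $\G_0$ by Corollary \ref{energy} and Fatou's lemma. Positivity
survives because Weyl solutions have no zeros. Passing to the limit in \eqref{ap}
with $\nu=\delta_x$, and using \eqref{ul}, we see that the limit is a
$t$-transform. This proves the claim.

Let $d\le1$ be a complete metric for the convergence in the claim. By the claim and
Proposition \ref{rigid}, for every $t\in[-T,T]$ and every $K$,
$$1_{\{\cE_n(t)\le K,\ \cE_{n'}(t)\le K\}}\;d(\G_n(t),\G_{n'}(t))\to0
\qquad\text{as }n,n'\to\infty .$$
Since $|\{\cE_n>K\}|\le1/K$, the sequence $\G_n(t)$ converges in measure to some
$\G(t)$. Take a subsequence that converges almost everywhere. Along it,
$\liminf\cE_n(t)<\infty$ for almost every $t$ by Fatou's lemma. So $\G(t)$ is the
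$t$-transform for almost every $t$.

Proposition \ref{equi} and Vitali's theorem now give $\G_n\to\G$ in
$L^2_\loc(\R,H^1_\loc)$ for each $\la$. Hence \eqref{cons} passes to the limit. The
bounds required in (W1) and (W2) follow from Corollary \ref{energy}.
\end{proof}

Suppose that $q_0=(m_0)_x+m_0^2$ satisfies \eqref{star}. Let $\phi_n$ be a
non-negative mollifier supported in $[-1/n,1/n]$, and put
\begin{equation}\label{approx}
m_0^n=\phi_n*(1_{[-n,n]}m_0).
\end{equation}
By \eqref{comm},
$\|\tilde P_Nm^n_0\|_{L^2(-R,R)}\le\|\tilde P_Nm_0\|_{L^2(-R-1,R+1)}+C$. So this
sequence is tight. Theorem \ref{exist} and \eqref{gal} prove the sufficiency of
\eqref{star} in Theorem \ref{main}(i), and also the approximation statement in
(ii).

\begin{rem}\label{green}
For each $N\ge1$ the normalized solution satisfies $h_t=((N^2-q/2)h)_x$, where
$h=1/(2g)$. This is the form of the KdV equation used in \cite{KMV}. To see it,
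consider first the smooth solutions on a compact set. The functions $v\psi_\pm$ are
monotone in $x$, so they are bounded below by Corollary \ref{flux} and \eqref{en}.
Hence $h\le Cv^2$, and $D_N\le C(1+v^6+v_x^2)$ by \eqref{hl}. By \eqref{GN} and
Proposition \ref{equi}, the integrals $\int_JD_N\,dx$ are uniformly integrable in
$t$. So \eqref{theta} passes to the limit.
\end{rem}

\section{Uniqueness and continuous dependence}\label{s5}

We first prove two energy estimates that hold for every weak solution. The first
one shows that a weak solution is a translate of the $t$-transform, and equation
\eqref{cons} then rules out the translation. The second one is used in Section
\ref{s6}.

Let $\G$ belong to a normalized weak solution on $[-T,T]$, and let
$\psi_\pm=c_\pm\cdot\G$. Apply (W2) for countably many $z$, dense in the half-plane
and in $(0,\infty)$, and use the continuity of the Weyl solutions in $z$. This
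shows that $\G(t)$ is isospectral to $\G_0$ for almost every $t$. Put
$$u(x,t,z)=e^{-zx-z^3t}\psi_+(x,t,z).$$

\begin{lem}\label{kato}
For almost every $t\in[0,T]$ we have
\begin{align}
\int_{-1}^0|u(x,t,z)|^2dx&\le C\min(\ka,1)^{-2}&&\text{for all $z$ with }\ka>0,
\label{k1}\\
\int_{-1}^0|\psi_+(x,t,z)|^2dx&\le C\ka^{-1}\Delta(\tfrac32t\Re\la)
&&\text{for all $z$ with }0<\ka\le1.\label{k2}
\end{align}
Here $\Delta$ is taken at time $0$, and $C$ depends only on $T$ and
$\|m_0\|_{L^2_\ul}$.
\end{lem}

\begin{proof}
By continuity it suffices to treat countably many $z=\ka+ik$, so we fix one. From
$u_{xx}+2zu_x=qu$ we get $(\p_x+2\ka)\Im(\bar uu_x)=-k(|u|^2)_x$. Also
$$|u_x+zu|^2-(\Re\la)|u|^2=|u_x|^2+\ka(|u|^2)_x+2k\Im(\bar uu_x)+2k^2|u|^2 .$$
Substituting these into \eqref{cons}, we find that
\begin{equation}\label{kid}
(|f|^2)_t=\tfrac14(|f|^2)_{xxx}-\tfrac32(\p_x+2b)|f_x|^2
\end{equation}
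holds with $f=u$ and $b=\ka$. By \eqref{cons} it also holds with
$f(x,t)=\psi_+(x-\frac32t\Re\la,t,z)$ and $b=0$.

Let $b'=\min(b,1)$. Let $C_0$ be large in terms of $\|m_0\|_{L^2_\ul}$, and let
$C_1$ be large in terms of the constant in (W1). Put
$$\phi=(e^{-b'x}+e^{C_0x})^{-1},\qquad
\phi_\epsilon=(\phi^{-1}+\epsilon e^{-2bx}+\epsilon e^{C_1x})^{-1}.$$
By (W1) and (W2) we may test \eqref{kid} against $\phi_\epsilon$. Since
$\phi_\epsilon'\le2b\phi_\epsilon$, we get
\begin{equation}\label{gr}
\int\phi_\epsilon|f(t)|^2\le\int\phi_\epsilon|f(0)|^2
+\frac14\int_0^t\!\!\int|\phi_\epsilon'''|\,|f|^2 .
\end{equation}
We have $|\phi'''_\epsilon|\le C(z)\phi_\epsilon$, uniformly in $\epsilon$. If
$\int\phi|f(0)|^2<\infty$, Gronwall's inequality therefore shows that
$\int\phi|f(t)|^2$ is bounded in $t$. We may then let $\epsilon\to0$ in \eqref{gr}
by dominated convergence. Now $|\phi'''|\le C\phi$ with $C$ independent of $z$. A
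second use of Gronwall's inequality gives
$$\int\phi|f(t)|^2\le C\int\phi|f(0)|^2,$$
and the same holds for all translates of $\phi$.

At time $0$, \eqref{S} gives $|\psi_+|^2\le4|p|^2\le C\Delta/\min(\ka,1)$. For
$x\le0$ we have $\Delta(x)\le e^{2\ka x}$ by \eqref{delta}, and for $x\ge0$ we have
$|u|\le Ce^{Cx}$ by \eqref{ul}. This gives \eqref{k1}. For \eqref{k2}, use the
second choice of $f$ and the weight $\phi(x-y)$ with $y=\frac32t\Re\la$. At time
$0$ we have $\int_{-\infty}^y|\psi_+|^2\le\Delta(y)/\ka$ by \eqref{delta}. For
$x\ge y$ we have $|\psi_+(x)|^2\le C\ka^{-1}\Delta(y)e^{C(x-y)}$ by \eqref{ric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
It remains to prove uniqueness. Two weak solutions can be normalized with the same
$\mu$ and the same $m_0$. So it suffices to show that a normalized weak solution
$\G$ equals the solution $\G^*$ of Theorem \ref{exist}. By reflection we may take
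$t\ge0$.

Fix $t$ such that $\G(t)$ is isospectral to $\G_0$ and \eqref{k1} holds. Write
$q(t)=m_x+m^2$ with $m\in L^2_\loc$, and apply \eqref{ric}--\eqref{Wg} to this $m$.
For $x$ in a bounded interval and $\ka$ large, they show that $|u(x,t,z)|$ is
comparable to $|u(0,t,z)|$, and that $|\psi_+\psi_-|=|Wg|$ is comparable to $1$.
By \eqref{k1}, the function $u(0,t,\cdot)$ is then bounded on a half-plane, and it
has no zeros. The Herglotz representation of a positive harmonic function gives a
number $\xi(t)\ge0$ such that
$$\log|u(x,t,z)|=-\xi(t)\ka+o(|z|)$$
along rays, for every $x$. So $\G(\cdot+\xi(t),t,\cdot)$ is a $t$-transform of
$\G_0$. By Proposition \ref{rigid},
\begin{equation}\label{shift}
\G(x+\xi(t),t,\la)=\G^*(x,t,\la)\qquad\text{for almost every }t .
\end{equation}

Let $\Phi$ be smooth and non-increasing, constant near $-\infty$, zero near
$+\infty$, and of slope $-1$ on $[0,1]$. Put
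$I(x,t)=\int\Phi(y-x)\psi_+(y,t,1)^2dy$. By (W1) and (W2), after a change on a null
set of times, $I(x,t)=I(x,0)+\int_0^tF(x,s)\,ds$, where
$$F(x,t)=\int\Big(\tfrac32\Phi'(y-x)\big((\psi_+)_y^2-\psi_+^2\big)
-\tfrac14\Phi'''(y-x)\psi_+^2\Big)dy .$$
The function $F$ and its $x$-derivatives lie in $L^1_tL^\infty_\loc$. Define $I^*$
and $F^*$ from $\G^*$ in the same way. Then $I^*_x$ is continuous, and it is
positive by Corollary \ref{flux}.

The set $Z=\{t\in[0,T]\mid I(0,t)=I^*(0,t)\}$ is closed and contains $0$. Near a
point $t_0\in Z$, the equation $I^*(\eta(t),t)=I(0,t)$ defines an absolutely
continuous function $\eta$ with $\eta(t_0)=0$. Differentiating it gives
$$I^*_x(\eta,t)\,\eta'=F(0,t)-F^*(\eta,t).$$
By \eqref{shift} and the strict monotonicity of $I^*$, we have $\eta=-\xi$ almost
everywhere. So the right side vanishes almost everywhere, again by \eqref{shift}.
Hence $\eta=0$, and $Z$ is open in $[0,T]$. Thus $Z=[0,T]$, and $\xi=0$ almost
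everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(iii)}]
The curvatures $q_0^n$ converge to $q_0$ in $H^{-1}_\loc$. Choose one $\mu$ for all
$n$, and write $q_0^n+\mu=(m_0^n)_x+(m_0^n)^2$. The sequence $m_0^n$ is tight. The
squares $(m_0^n)^2$ are bounded in $L^1_\loc$, hence precompact in $H^{-1}_\loc$. So
every subsequence has a further subsequence along which $m^n_0\to m_0$ in
$L^2_\loc$, where $(m_0)_x+m_0^2=q_0+\mu$.

Consider the normalized solutions at $\la=-\mu$, and fix metrics on $L^2_\loc$ and
$L^2_\loc(\R,H^1_\loc)$. By Theorem \ref{exist}, each $m_0^n$ has an approximation
$\tilde m_0^n$ of the form \eqref{approx} such that the data, and also the
solutions, are within $1/n$ of each other. The sequence $\tilde m_0^n$ is tight and
converges to $m_0$. A second application of Theorem \ref{exist} shows that the
normalized solutions converge. When we undo \eqref{gal}, the constant matrices
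converge because $\g_0^n\to\g_0$. By (ii), the limit is $\g$ for every subsequence.
\end{proof}

\section{Necessity of the condition}\label{s6}

We show that a large transfer matrix to the left of the origin makes $u$ small
near the imaginary axis. A nonzero bounded holomorphic function cannot be too small
there, and this leads to \eqref{star}. The following theorem completes the proof of
Theorem \ref{main}.

\begin{thm}\label{nec} {\rm [Necessity]}
Let $q_0\in H^{-1}_\ul$, and suppose that there is a weak solution on $[-T,T]$.
Then the series \eqref{star} converges for every $A<T/16$.
\end{thm}

\begin{proof}
Normalize the solution. By reflection it suffices to treat the integrals over
$J_N=[-AN^2,0]$. Fix $t\in(16A,T)$ such that $\G(t)$ is isospectral to $\G_0$ and
Lemma \ref{kato} holds. The function $U(z)=\int_{-1}^0u(x,t,z)\,dx$ is holomorphic
for $\ka>0$, and $U(1)>0$.

If $\Re\zeta\ge0$, then $\zeta+(\zeta+2)^{-1}$ has real part at least
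$2|\zeta+2|^{-2}$. So $(\zeta+2)^{-2}U(\zeta+(\zeta+2)^{-1})$ is bounded for
$\Re\zeta\ge0$, by \eqref{k1}. It follows that
\begin{equation}\label{logint}
\int_\R\frac{\big|\log|U(z_k)|\big|}{1+k^2}\,dk<\infty,\qquad
\text{where } z_k=ik+\frac1{2+ik}.
\end{equation}

Let $N$ be large, $N/4\le k\le4N$ and $z=z_k$. Then $\ka=2/(4+k^2)$ and
$\Re z^3=O(1)$. Moreover $\frac32t\Re\la\le-tk^2\le y$, where $y=-AN^2$. Since
$\Delta$ is increasing, \eqref{k2} gives $|U(z)|^2\le C\ka^{-1}|p(y)|^2$, with $p$
taken at time $0$. By \eqref{transfer} and \eqref{S},
$$1=|p(0)|\ge C^{-1}\ka\,|a_{J_N}(z)|\,|p(y)| .$$
Therefore
\begin{equation}\label{aU}
\log|a_{J_N}(z_k)|\le C\log N+\big|\log|U(z_k)|\big| .
\end{equation}

We have $\Im z_k=k-k/(4+k^2)$. So the Poisson kernels of the points $z_k$,
integrated over $N/4\le k\le4N$, are bounded below on $i[N/4,2N]$ by a positive
constant. Since $\log|a_{J_N}|\ge0$, this gives
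$$\int_{N/4}^{2N}\log|a_{J_N}(ik)|\,dk\le C\int_{N/4}^{4N}\log|a_{J_N}(z_k)|\,dk .$$
Multiply by $N^{-2}$ and sum over $N$. The result is finite by \eqref{aU} and
\eqref{logint}. Lemma \ref{lin} now shows that
$\sum_NN^{-4}\int_{J_N}|P_Nq_0|^2<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The $q_0$ that satisfy \eqref{star} form a linear space, so we treat the three
cases separately. If $q_0\in H^s_\ul$, then $\|P_Nq_0\|_{L^2_\ul}\le CN^{-s}$, and
the $N$-th term of \eqref{star} is $O(N^{-2-2s})$. If $q_0\in H^{-1}(\R)$, it is
$O(N^{-2})$. If $q_0$ has period $\ell$, it is at most
$CN^{-2}\|P_Nq_0\|^2_{L^2(0,\ell)}$, and these numbers are summable because
$q_0\in H^{-1}(\R/\ell\mathbb Z)$.

If $\g_0$ has period $\ell$, then $\g(x+\ell,t)$ is a weak solution with initial
curve $\g_0$. By uniqueness it equals $\g(x,t)$.

For the last assertion let $N_j=2^{4^j}$, $j\ge1$. Choose smooth functions
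$0\le\eta_j\le1$ that are supported in $N_j\le|x|\le N_j^3$ and equal $1$ on
$N_j+1\le|x|\le N_j^3-1$. Their supports are disjoint, so
$$q_0=\frac{d}{dx}\sum_j\eta_j(x)\sin(N_jx)$$
is smooth and lies in $H^{-1}_\ul$. Fix $A>0$. For large $j$ we have
$P_{N_j}q_0=N_j\cos(N_jx)+O(1)$ on $2N_j\le|x|\le AN_j^2$. So the terms of
\eqref{star} do not tend to $0$, for any $A$. By Theorem \ref{nec}, a curve with
curvature $q_0$ has no weak solution on any $[-T,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} Bennewitz, C., \emph{A proof of the local Borg--Marchenko theorem},
Comm. Math. Phys. \textbf{218} (2001), 131--132.

\bibitem{dB} de Branges, L., \emph{Hilbert spaces of entire functions},
Prentice-Hall, 1968.

\bibitem{CKV} Chapouto, A., Killip, R., Vi\c{s}an, M., \emph{Bounded solutions of
KdV: uniqueness and the loss of almost periodicity}, arXiv:2209.07501.

\bibitem{EGNT} Eckhardt, J., Gesztesy, F., Nichols, R., Teschl, G.,
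\emph{Weyl--Titchmarsh theory for Sturm--Liouville operators with distributional
potentials}, Opuscula Math. \textbf{33} (2013), 467--563.

\bibitem{KPST} Kappeler, T., Perry, P., Shubin, M., Topalov, P., \emph{The Miura
map on the line}, Int. Math. Res. Not. (2005), no. 50, 3091--3133.

\bibitem{KT} Kappeler, T., Topalov, P., \emph{Global wellposedness of KdV in
$H^{-1}(\mathbb T,\R)$}, Duke Math. J. \textbf{135} (2006), 327--360.

\bibitem{Ka} Kato, T., \emph{On the Cauchy problem for the (generalized)
Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl.
Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem{KMV} Killip, R., Murphy, J., Vi\c{s}an, M., \emph{Invariance of white noise
for KdV on the line}, Invent. Math. \textbf{222} (2020), 203--282.

\bibitem{KV} Killip, R., Vi\c{s}an, M., \emph{KdV is well-posed in $H^{-1}$}, Ann.
of Math. \textbf{190} (2019), 249--305.

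\bibitem{KKZ} Kong, X., Kotani, S., Zhang, S., \emph{Global flows for the KdV
hierarchy with initial conditions having no restriction on Schr\"odinger spectra},
arXiv:2611.29422.

\bibitem{Ko} Kotani, S., \emph{Construction of KdV flow: a unified approach},
arXiv:2107.05428.

\bibitem{L} Laurens, T., \emph{Global well-posedness for $H^{-1}(\R)$ perturbations
of KdV with exotic spatial asymptotics}, arXiv:2104.11346.

\bibitem{O} Ouyang, Z., \emph{Unconditional uniqueness of KdV and mKdV Green
solutions at low regularity}, arXiv:2611.09885.

\bibitem{P} Pinkall, U., \emph{Hamiltonian flows on the space of star-shaped
curves}, Results Math. \textbf{27} (1995), 328--332.

\bibitem{T} Tartar, L., \emph{Compensated compactness and applications to partial
differential equations}, Nonlinear Analysis and Mechanics: Heriot-Watt Symposium,
Vol. IV, Pitman, 1979, 136--212.

\bibitem{TW} Terng, C.L., Wu, Z., \emph{Central affine curve flow on the plane},
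arXiv:1405.4046.

\bibitem{Z} Zhang, S., \emph{Asymptotics of Titchmarsh--Weyl functions near the
real axis and an application to the KdV hierarchy}, arXiv:2608.06034.

\end{thebibliography}
\end{document}
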